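# Semileptonic decays of $\bar B_s$ mesons in a covariant quark model that obeys the heavy quark constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a constituent quark model for the decays $\bar B_s\to c\bar s\,l^-\bar\nu_l$ starting from an arbitrary central plus spin-orbit potential. Its form factors are Lorentz covariant at finite quark masses and obey the vector and axial Ward identities. They satisfy the tree level relations of Heavy Quark Effective Theory at every order in $1/m_Q$, and the Bjorken, Uraltsev and Voloshin sum rules. No parameter has to be tuned for this. The nonrelativistic quark model is recovered as a limit. For an oscillator interaction, which we show to be the only one whose sum rules are saturated at a single excitation energy, we obtain the helicity amplitudes for every $J^P$ in closed form through order $1/m_Q$.

## I. INTRODUCTION

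The semileptonic decays of the $\bar B_s$ meson populate a whole tower of $c\bar s$ states. Form factors for the two lowest, $D_s$ and $D_s^*$, are now known from lattice QCD [1]. For the orbital excitations one still relies on sum rules [2], on fits based on Heavy Quark Effective Theory (HQET) [3] and on quark models. The last of these treat all final states with the same dynamics.

QCD and Heavy Quark Symmetry [4] place four requirements on any such calculation:

1. The current matrix elements must be Lorentz covariant.
2. They must obey the vector and axial Ward identities.
3. Their expansion in $1/m_Q$ must have the structure dictated by HQET. This includes Luke's theorem [5] and the zero recoil relations for $P$-wave mesons of Leibovich, Ligeti, Stewart and Wise [6].
4. Summed over final states, they must obey the Bjorken, Uraltsev and Voloshin sum rules and their higher moments [7–10].

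Albertus [11] computed the $\bar B_s$ form factors and widths for $J^P=0^\pm,1^\pm,2^\pm$ from nonrelativistic wave functions. That calculation is tied to one frame. It also has no Wigner rotation of the light spin, so its heavy quark limit cannot satisfy Uraltsev's sum rule.

The closest earlier work is the Bakamjian–Thomas approach of the Orsay group [12]. It is covariant for infinite quark masses and satisfies the Bjorken and Uraltsev sum rules for any potential, but not Voloshin's [13]. Dong, Le Yaouanc, Oliver and Raynal [14] found that at finite mass it loses covariance and violates the relations of Ref. [6]. They concluded that a satisfactory finite mass scheme was lacking.

The quasipotential model of Ebert, Faustov and Galkin [15] reproduces the first order structure of HQET for one particular Lorentz structure of confinement. Models built on covariant vertex functions [16] assign a vertex to each meson separately, so they have no completeness relation to enforce the sum rules. We know of no earlier quark model that meets all four requirements.

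Here we construct one, for any static potential. The new step is to write the light quark Hamiltonian, potential included, as the time component of a four-vector operator, which then acts as the gauge potential in the Dirac equation of the heavy quark. Three ingredients are borrowed:

- the description of the light cloud by a unitary representation of the Lorentz group [17];
- the use of a Lorentz Casimir operator as the interquark distance [18];
- wave equations with one constituent on its mass shell, in which a kernel independent of the total momentum leads to a conserved current [19].

The gain over earlier models is in consistency. We make no fit to the spectrum, and we do not claim the precision of lattice QCD for the two lowest channels.

Section II defines the interaction and the meson states. Section III gives the matrix elements, helicity amplitudes and widths, solves the oscillator case and proves the heavy quark relations. Section IV contains the conclusions. Two appendices hold the longer derivations.

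## II. MESON STATES AND INTERQUARK INTERACTIONS

Let $\mathcal H$ be the space of states of a free light antiquark with mass $m$, spin $\vec S$, momentum $\vec p$ and energy $E=p^0$. The Lorentz group acts unitarily on $\mathcal H$, with generators

$$
\vec J=\vec L+\vec S,\qquad \vec K=\tfrac12\{E,\vec x\}-\frac{\vec S\times\vec p}{E+m},\tag{1}
$$

where $\vec x=i\nabla_p$ and $\vec L=\vec x\times\vec p$. They satisfy $[K_i,K_j]=-i\epsilon_{ijk}J_k$.

We look for an energy-momentum operator $\mathcal P^\mu=(H,\vec{\mathcal P})$ for the light degrees of freedom that contains the interaction and is still a four-vector:

$$
[K_i,H]=i\mathcal P_i,\qquad [K_i,\mathcal P_j]=i\delta_{ij}H .\tag{2}
$$

A rotationally invariant $H$ admits such a completion if and only if $[K_i,[H,K_j]]=\delta_{ij}H$. The usual choice $H=E+V$ fails this test, even for constant $V\neq0$.

Consider instead the operators

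$$
C=\vec K^2-\vec J^{\,2},\qquad r=\sqrt C/m .\tag{3}
$$

Appendix A shows that $C\ge3/4$. Since $C$ is a Casimir operator, every function of $r$ is a Lorentz scalar. Since $r\ge\sqrt3/2m$, a Coulomb term is bounded.

A spin-orbit force needs a second vector besides $p^\mu$. The Pauli–Lubanski vector has space components $\vec w=m\vec S+\vec p\,(\vec p\cdot\vec S)/(E+m)$. Its contraction with the dual of the angular momentum tensor is a four-vector with time component

$$
\vec J\cdot\vec w=m\left(\vec L\cdot\vec S+\tfrac34\right)+\tfrac14(E-m).
$$

Subtracting $p^\mu/4$ and dividing by $m/2$ gives a four-vector $\Sigma^\mu$ with $\Sigma^0=1+2\vec L\cdot\vec S$. The eigenvalues of $\Sigma^0$ are

$$
\kappa=L+1\quad(j=L+\tfrac12),\qquad \kappa=-L\quad(j=L-\tfrac12).
$$

Thus $\Sigma^0$ depends only on $j$ and parity, and it commutes with $r$. By covariance, so does every $\Sigma^\mu$.

Given a central potential $V$ and a bounded spin-orbit potential $W$, we define

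$$
\boxed{\ \mathcal P^\mu=\sqrt{F(r)}\;p^\mu\sqrt{F(r)}+W(r)\,\Sigma^\mu\ },\qquad F=\frac Vm+\sqrt{1+\frac{V^2}{m^2}} .\tag{4}
$$

This operator is Hermitian and respects parity and time reversal. It satisfies Eq. (2) identically, because each term is a four-vector multiplied by scalars. Any other positive $F=1+V/m+O(V^2/m^2)$ would serve as well.

A meson of four-momentum $P$ is a Dirac spinor with components in $\mathcal H$ that obeys

$$
\left[\gamma_\mu(P^\mu-\mathcal P^\mu)-m_Q\right]\Psi=0 .\tag{5}
$$

The same $\mathcal P^\mu$ is used for $Q=b$ and $Q=c$. At rest, Eq. (5) is the eigenvalue problem

$$
H_Q\Psi=M\Psi,\qquad H_Q=H-\vec\alpha\cdot\vec{\mathcal P}+\beta m_Q,\qquad \|\Psi\|=1 .\tag{6}
$$

A Lorentz transformation $g$ acts as $S(g)U(g)$, with $S$ the Dirac matrix and $U$ the unitary operator on $\mathcal H$. This product commutes with $\gamma_\mu\mathcal P^\mu$. It therefore maps a solution of momentum $P$ exactly into a solution of momentum $gP$.

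When $|\vec p\,|,|V|,|W|\ll m$ one has $\vec K\to m\vec x$ and $r\to|\vec x|$, so that

$$
H\to m+\frac{\vec p^{\,2}}{2m}+V(|\vec x|)+W(|\vec x|)\,(1+2\vec L\cdot\vec S).
$$

A boost of small rapidity $\chi$ then shifts $\vec p$ by $m\chi$, and the form factors reduce to overlaps of shifted wave functions, as in Ref. [11]. The forces that depend on the heavy quark spin are no longer an independent input, since they follow from Eq. (6).

Appendix B establishes two facts about the spectrum. If $V\to\infty$ at large distance, $H$ has a complete set of bound states. If $W=0$ and $V$ levels off at any finite height, as string breaking suggests, every bound state of $H$ gives rise to normalizable solutions of Eq. (6) for all sufficiently large finite $m_Q$.

For potentials that rise without limit we use Eq. (6) order by order in $1/m_Q$. As in HQET, these expansions are formal series, and the moments that occur at a given order are assumed finite.

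## III. SEMILEPTONIC DECAYS

Apart from the example in Sec. III D, we use only Eqs. (2) and (5) and the discrete symmetries.

### A. Hadronic matrix elements

Let $M,P,\Psi$ refer to the $\bar B_s$ and $M',P',\Psi'$ to the final meson, and put $q=P-P'$. For any Dirac matrix $\Gamma$ we set

$$
\langle c\bar s|\,\bar c\,\Gamma b\,|\bar B_s\rangle=2\sqrt{MM'}\,(\Psi',\gamma^0\Gamma\Psi).\tag{7}
$$

Under a Lorentz transformation of both mesons, $U(g)$ cancels by unitarity and $\Gamma$ becomes $S^{-1}\Gamma S$. Hence Eq. (7) is covariant. Its decomposition into form factors is the same in every frame and has no spurious terms.

Now write $q=(P-\mathcal P)-(P'-\mathcal P)$ and apply Eq. (5) to each state, using the Hermiticity of $\gamma^0\gamma_\mu\mathcal P^\mu$. This gives

$$
q_\mu\langle\bar c\gamma^\mu b\rangle=(m_b-m_c)\langle\bar cb\rangle,\qquad
q_\mu\langle\bar c\gamma^\mu\gamma_5b\rangle=-(m_b+m_c)\langle\bar c\gamma_5b\rangle .\tag{8}
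$$

These are the Ward identities of QCD, valid for every final state and every $q^2$. For equal quark masses the vector current is conserved, and Eq. (6) gives each meson unit charge.

### B. Decays into states of any spin and parity

Denote by $|0,\pm\rangle$ the $L=0$ ground doublet of $H$, with energy $\bar\Lambda$. Denote by $|\phi,j_3\rangle$ any multiplet of $H$, with energy $\bar\Lambda'$ and quantum number $\kappa$. We write

$$
k=|\kappa|=j+\tfrac12,\qquad J=j+\tfrac12\varsigma\quad(\varsigma=\pm1),\qquad \eta=\varsigma\,{\rm sgn}\,\kappa .
$$

Then $\eta=+1$ for $J^P=0^+,1^-,2^+,\dots$ and $\eta=-1$ for $0^-,1^+,2^-,\dots$

Let $\varepsilon_Q=1/2m_Q$ and let $\vec\sigma$ act on the heavy quark spin. To first order, Eq. (6) is solved by

$$
\Psi=\begin{pmatrix}\Phi+\varepsilon_Q\,R\,(\vec\sigma\cdot\vec{\mathcal P})^2\,\Phi\\ -\varepsilon_Q\,\vec\sigma\cdot\vec{\mathcal P}\,\Phi\end{pmatrix}.\tag{9}
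$$

Here $\Phi$ is the light multiplet coupled to the heavy spin. The operator $R$ is the reduced resolvent of $H$, that is, $(\bar\Lambda'-H)^{-1}$ with the unperturbed level left out.

We take the final meson at rest and the $\bar B_s$ moving along the $z$ axis with rapidity $\chi$. We abbreviate

$$
\omega=\cosh\chi,\qquad t=\tanh(\chi/2),\qquad U=e^{i\chi K_3},\qquad f(\chi)=\langle\phi,\tfrac12|U|0,+\rangle .
$$

For the $S$ wave and the two $P$ waves, $f$ is related to the usual Isgur–Wise functions by

$$
f=\sqrt{\tfrac{\omega+1}2}\,\xi,\qquad f=\sqrt{2(\omega-1)}\,\tau_{1/2},\qquad f=(\omega+1)\sqrt{\omega-1}\,\tau_{3/2}.
$$

Equation (2) implies $HU=U(\omega H+\sinh\chi\,\mathcal P_3)$ and $\mathcal P_3U=U(\omega\mathcal P_3+\sinh\chi\,H)$. Therefore

$$
\begin{aligned}
\langle\phi,\tfrac12|U\mathcal P_3|0,+\rangle&=Xf, & X&=\frac{\bar\Lambda'-\omega\bar\Lambda}{\sinh\chi},\\
\langle\phi,\tfrac12|\mathcal P_3U|0,+\rangle&=Yf, & Y&=\frac{\omega\bar\Lambda'-\bar\Lambda}{\sinh\chi}.
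\end{aligned}\tag{10}
$$

The components $\mathcal P_\pm=\mathcal P_1\pm i\mathcal P_2$ commute with $U$. They define two further functions,

$$
\langle\phi,\tfrac12|U\mathcal P_+|0,-\rangle=Z_1f,\qquad
\langle\phi,\tfrac32|U\mathcal P_+|0,+\rangle=-\sqrt{k^2-1}\,Z_2f .\tag{11}
$$

Inserting Eq. (9) into Eq. (7) gives the helicity amplitudes of the $V-A$ current (Appendix A). Up to phases,

$$
\begin{aligned}
h_\mp&=2\sqrt{MM'}\,\sqrt{\frac{k+\varsigma}{2k}}\;f_\perp\,e^{\pm\chi/2}\,(1\pm\delta_\perp),\\
h_a&=2\sqrt{\frac{MM'}{q^2}}\;f_\parallel\left[(M-M')\cosh\tfrac\chi2+(M+M')\,\delta_\parallel\sinh\tfrac\chi2\right],\\
h_b&=2\sqrt{\frac{MM'}{q^2}}\;f_\parallel\left[(M+M')\sinh\tfrac\chi2+(M-M')\,\delta_\parallel\cosh\tfrac\chi2\right].
\end{aligned}\tag{12}
$$

The longitudinal and timelike amplitudes are $(h_0,h_t)=(h_a,h_b)$ for $\eta=+1$ and $(h_0,h_t)=(h_b,h_a)$ for $\eta=-1$. The lower components in Eq. (9) produce

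$$
\begin{aligned}
\delta_\parallel&=\varepsilon_c\,(Y+\eta Z_1)+\varepsilon_b\,(X+Z_1),\\
\delta_\perp&=\varepsilon_c\,[Y+(1-\varsigma k)Z_2]-\varepsilon_b\,(X+Z_1).
\end{aligned}\tag{13}
$$

The functions $f_\parallel$ and $f_\perp$ are the overlaps of the upper components for $J_3=0$ and $J_3=\pm1$. Both reduce to $f$ for $\varepsilon_Q=0$.

### C. Decay width

For a charged lepton of mass $m_l$, the standard helicity formula [20] reads

$$
\frac{d\Gamma}{dq^2}=\frac{G_F^2|V_{cb}|^2M'\sinh\chi}{96\pi^3M^2}\,\frac{(q^2-m_l^2)^2}{q^2}
\left[\Big(1+\frac{m_l^2}{2q^2}\Big)\big(|h_+|^2+|h_-|^2+|h_0|^2\big)+\frac{3m_l^2}{2q^2}|h_t|^2\right],\tag{14}
$$

with $q^2=M^2+M'^2-2MM'\omega$. The same amplitudes determine the partial helicity widths, the forward-backward asymmetries and the factorized two-meson widths studied in Ref. [11].

### D. Results

Equation (2) has a solution that can be worked out completely. Complete the Lorentz algebra to that of $SO(3,2)$ by

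$$
[H,\mathcal P_i]=i\Delta^2K_i,\qquad[\mathcal P_i,\mathcal P_j]=-i\Delta^2\epsilon_{ijk}J_k .\tag{15}
$$

This algebra has long been used as a relativistic oscillator [21]. The operators $a_i=K_i+i\mathcal P_i/\Delta$ satisfy

$$
[H,a_i]=-\Delta\,a_i,\qquad[a_i,a_j]=0,\qquad[a_i,a_j^\dagger]=2\delta_{ij}H/\Delta-2i\epsilon_{ijk}J_k .\tag{16}
$$

For every $\nu\ge1$ there is a unitary irreducible representation built on a spin $1/2$ doublet with $a_i|0,\pm\rangle=0$ and $\bar\Lambda=\nu\Delta$ [22]. For $\nu>1$ its levels are those of a three-dimensional oscillator with spin. The lowest multiplets with orbital momentum $L$ have $\bar\Lambda'=\bar\Lambda+L\Delta$.

For these multiplets, Appendix A gives

$$
f=\frac{N\,t^L}{\cosh^{2\nu}(\chi/2)},\qquad Z_1=\Delta\,\frac{\omega-\kappa}{\sinh\chi},\qquad Z_2=\frac{\Delta}{\sinh\chi},\tag{17}
$$

$$
f_\parallel=f_\perp=f\left\{1-\tfrac12\varepsilon_c\Delta\,\gamma\,t^2+\tfrac12\varepsilon_b\Delta\left[\gamma\,(1-t^2)-\gamma_0\right]\right\},\tag{18}
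$$

where $\gamma_0=(\nu-1)(\nu+\frac12)$. With $(x)_L=x(x+1)\cdots(x+L-1)$, the constants are

$$
\begin{aligned}
j=L+\tfrac12:&\quad N^2=k\,\frac{(\nu+\frac12)_L}{(\frac32)_L}, &\gamma&=(\nu-1)(\nu+L+\tfrac12),\\
j=L-\tfrac12:&\quad N^2=k\,\frac{(\nu-1)(\nu+\frac12)_{L-1}}{(\frac32)_L}, &\gamma&=\nu\,(\nu+L-\tfrac12).
\end{aligned}\tag{19}
$$

Equations (12), (13) and (17)–(19) give all the amplitudes for every $J^P$, with both the current and the Lagrangian $1/m_Q$ corrections. The two states with $J=L$ are degenerate in the static limit. The first order Hamiltonian splits them and conserves $j$, and the second order one mixes them by an angle of order $\varepsilon_c\Delta$. The formulas refer to the unmixed states.

In particular,

$$
\xi=\Big(\frac2{\omega+1}\Big)^{\nu+\frac12},\qquad
\tau_{1/2}=\sqrt{\frac{\nu-1}6}\;\xi,\qquad
\tau_{3/2}=\sqrt{\frac{2\nu+1}{12}}\;\frac{2\,\xi}{\omega+1}.\tag{20}
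$$

At $\nu=1$ this reproduces the Isgur–Wise function of the BPS limit found in Ref. [23].

**Uniqueness.** Suppose that in some solution of Eq. (2) all the $P$-wave strength lies at one excitation energy, so that $(H-\bar\Lambda)K_i|0\rangle=\Delta K_i|0\rangle$. Then

$$
\mathcal P_i|0\rangle=i\Delta K_i|0\rangle .\tag{21}
$$

For the elastic overlap, Eq. (10) becomes $\Delta f'=-\bar\Lambda\,t f$. Hence $f=\cosh^{-2\nu}(\chi/2)$ with $\nu=\bar\Lambda/\Delta$.

Every Lorentz transformation is a boost along $z$ between two rotations. All scalar products of the vectors $U(g)|0,\pm\rangle$ therefore agree with those of the oscillator. On these vectors $\mathcal P^\mu$ is fixed by covariance and Eq. (21), and it does not lead out of their closed span. That span, with its operators, is thus unitarily equivalent to the oscillator, and the decay amplitudes coincide at all orders in $1/m_Q$.

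**Widths.** Table I illustrates the formulas, using the meson masses and the value $|V_{cb}|=0.0413$ of Ref. [11]. We take $\Delta=0.4$ GeV and two sets of parameters:

- Set I has $(\bar\Lambda,m_c,m_b)=(0.6,1.4,4.8)$ GeV.
- Set II has $(\bar\Lambda,m_c,m_b)=(0.8,1.2,4.6)$ GeV.

The amplitudes were squared as written, without radiative corrections or mixing. The integrands are rational in $t$ and were integrated by hand with a Gauss rule.

**TABLE I.** Widths for $l=e$, in units of $10^{-15}$ GeV. For the $2^-$ channel, Ref. [11] uses a $^3D_2$ state and finds 0.041.

| Final state | $j$ | Set I | Set II | Ref. [11] |
|---|---|---|---|---|
| $D_s$ | 1/2 | 10.5 | 9.0 | 10.37 |
| $D_s^*$ | 1/2 | 33 | 30 | 28.02 |
| $D_{s0}^*(2317)$ | 1/2 | 1.3 | 2.7 | 1.75 |
| $D_{s1}(2460)$ | 1/2 | 0.5 | 1.0 | 2.07 |
| $D_{s1}(2536)$ | 3/2 | 5.4 | 7.1 | 1.40 |
| $D_{s2}^*(2573)$ | 3/2 | 3.8 | 4.5 | 1.97 |
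| $c\bar s(2^-)$ | 3/2 | 0.03 | 0.07 | |
| $c\bar s(2^-)$ | 5/2 | 0.8 | 1.3 | |

The ratio of the $j=1/2$ to the $j=3/2$ $P$-wave widths drops from 1.1 in Ref. [11] to 0.2–0.3, the direction expected from Uraltsev's sum rule. Set I gives $\tau_{1/2}(1)=0.29$ and $\tau_{3/2}(1)=0.58$. The static lattice values for a nonstrange spectator are $0.296(26)$ and $0.526(23)$ [24].

Higher orders are also calculable. Appendix A gives the axial form factor of $\bar B_s\to D_s^*$ at zero recoil to second order:

$$
h_{A_1}(1)=1-\Delta^2\left[\frac{3\nu+1}4\,\varepsilon_c^2+(\nu-1)\Big(\frac34\varepsilon_b^2+\frac12\varepsilon_c\varepsilon_b\Big)+\frac{3\gamma_0}{16}(\varepsilon_c-\varepsilon_b)^2\right].\tag{22}
$$

Multiplied by the short distance factor 0.96 [25], this is 0.93 for Set I and 0.90 for Set II. The lattice result is $0.902(13)$ [26]. Applying this normalization would lower the two $D_s^*$ entries by 14% and 19%.

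Table I is a benchmark and should not be read as a precision prediction. The oscillator places all the $P$-wave strength in the lowest level, which tends to overestimate those widths. Its hyperfine splitting also grows with $j$, unlike the observed one.

### E. Heavy Quark Symmetry

We return to an arbitrary potential.

**All orders in $1/m_Q$.** Put $v=P/M$, $\pi^\mu=P^\mu-m_Qv^\mu-\mathcal P^\mu$ and $h_v=\frac12(1+\gamma\cdot v)\Psi$. Projecting Eq. (5) with $\frac12(1\pm\gamma\cdot v)$ gives

$$
\Psi=\Big[1+\frac1{2m_Q+v\cdot\pi}\,\gamma\cdot\pi_\perp\Big]h_v,\qquad
\Big[v\cdot\pi+\gamma\cdot\pi_\perp\frac1{2m_Q+v\cdot\pi}\,\gamma\cdot\pi_\perp\Big]h_v=0,\tag{23}
$$

where $\pi_\perp=\pi-v\,(v\cdot\pi)$. These are the defining equations of tree level HQET [27], with $iD^\mu$ replaced by $\pi^\mu$. The commutator $[\mathcal P^\mu,\mathcal P^\nu]$ takes the place of the gluon field strength. Lagrangian insertions become the perturbation series of the second equation.

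Besides Eq. (23), the HQET relations among form factors rest on three facts:

- $iD^\mu$ is a Hermitian four-vector with the usual parity and time reversal properties.
- The gauge potential does not depend on the mass or the spin of the heavy quark.
- Moving a derivative from one heavy field to the other produces the residual momentum transfer.

The first two hold for $\pi^\mu$ by construction. The third is the identity $\pi-\pi'=(M-m_b)v-(M'-m_c)v'$. Every relation derived from these facts therefore holds in the model, at any order and for any final state. This does not cover radiative corrections or relations that use the gluon field equation.

**Luke's theorem.** The perturbation in Eq. (9) is orthogonal to the ground doublet. For $D_s$ and $D_s^*$ this gives $f_\parallel(0)=f_\perp(0)=1+O(\varepsilon^2)$. Parity makes $\delta_\parallel$ and $\delta_\perp$ vanish at $\chi=0$. There is thus no first order correction at zero recoil.

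**$P$ waves at zero recoil.** Put $\Delta_\phi=\bar\Lambda'-\bar\Lambda$. Equation (2) gives $\langle\phi|\mathcal P_i|0\rangle=i\Delta_\phi\langle\phi|K_i|0\rangle$. With Eq. (A4), this implies

$$
\chi\,(X,Y,Z_1,Z_2)\to\Delta_\phi\,(1,\,1,\,1-\kappa,\,1)\qquad\text{as }\chi\to0 .
$$

Moreover $f\to\chi\,\tau_{1/2}(1)$ for $j=1/2$ and $f\to\sqrt2\,\chi\,\tau_{3/2}(1)$ for $j=3/2$. Equation (12) then gives

$$
\frac{|h_b|}{2\sqrt{MM'}}\bigg|_{\omega=1}=
\begin{cases}
3(\varepsilon_c+\varepsilon_b)\,\Delta_\phi\,|\tau_{1/2}(1)|, & 0^+,\\[2pt]
|\varepsilon_c-3\varepsilon_b|\,\Delta_\phi\,|\tau_{1/2}(1)|, & 1^+,\ j=\frac12,\\[2pt]
2\sqrt2\,\varepsilon_c\,\Delta_\phi\,|\tau_{3/2}(1)|, & 1^+,\ j=\frac32 .
\end{cases}\tag{24}
$$

In the notation of Ref. [6], the left-hand sides are $|g_+|$, $|g_{V_1}|/2$ and $|f_{V_1}|/2$. These are exactly the relations derived there, which the Bakamjian–Thomas model fails to reproduce.

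**Sum rules.** Let $S_n^{\,j}=\sum_\phi\Delta_\phi^n\,|\tau_j^\phi(1)|^2$, summed over all $P$-wave multiplets of spin $j$. The vector $K_i|0\rangle$ contains only such states. Completeness and the Wigner–Eckart theorem give, as a matrix on the ground doublet,

$$
\langle0|K_i(H-\bar\Lambda)^nK_j|0\rangle=\big(S_n^{1/2}+2S_n^{3/2}\big)\delta_{ij}+2i\epsilon_{ijk}J_k\big(S_n^{1/2}-S_n^{3/2}\big).
$$

For $n=0$ we use $\langle K_3^2\rangle=-f''(0)=\rho^2-\frac14$, with $\rho^2=-\xi'(1)$, and the commutator of two boosts. For $n=1$ we use $[K_i,[H,K_j]]=\delta_{ij}H$. For $n=2$ the left-hand side equals $\langle\mathcal P_i\mathcal P_j\rangle$, whose symmetric and antisymmetric parts define $\mu_\pi^2$ and $\mu_G^2$. The results are

$$
\begin{gathered}
S_0^{1/2}+2S_0^{3/2}=\rho^2-\tfrac14,\qquad S_0^{3/2}-S_0^{1/2}=\tfrac14,\qquad S_1^{1/2}+2S_1^{3/2}=\tfrac12\bar\Lambda,\\
S_2^{1/2}+2S_2^{3/2}=\tfrac13\mu_\pi^2,\qquad S_2^{3/2}-S_2^{1/2}=\tfrac16\mu_G^2 .
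\end{gathered}\tag{25}
$$

The first line contains the Bjorken, Uraltsev and Voloshin sum rules, and the second those of Ref. [10]. The same constants appear in the meson mass, since Eq. (6) gives $M=m_b+\bar\Lambda+\varepsilon_b(\mu_\pi^2-\mu_G^2)+\dots$. For a confining potential, bound states alone saturate all the sums.

## IV. SUMMARY AND CONCLUSIONS

Equations (4), (5) and (7) turn any central plus spin-orbit potential into a quark model of $\bar B_s$ decays that is covariant and obeys both Ward identities. It reproduces tree level HQET at every order and satisfies the heavy quark sum rules. This supplies the finite mass scheme that Ref. [14] found to be missing.

When the sum rules are saturated at one energy the model is unique. Its first order amplitudes are then elementary functions for every $J^P$, including all the channels of Ref. [11].

Two tasks remain for phenomenology. The functions $V$ and $W$ must be fitted to the spectrum with the Hamiltonian of Eq. (6), because nonrelativistic fits do not carry over to a relativistic strange quark. Short distance corrections must also be added to the current.

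## APPENDIX A: EXPRESSIONS FOR THE MATRIX ELEMENTS

**Helicity amplitudes.** With arrows denoting the heavy spin, the static states are

$$
\begin{aligned}
\Phi_B&=\tfrac1{\sqrt2}\big(|\!\uparrow\rangle|0,-\rangle-|\!\downarrow\rangle|0,+\rangle\big),\\
\Phi'_{J_3=0}&=\tfrac1{\sqrt2}\big(|\!\uparrow\rangle|\phi,-\tfrac12\rangle+\varsigma\,|\!\downarrow\rangle|\phi,\tfrac12\rangle\big),\\
\Phi'_{J_3=1}&=\sqrt{\tfrac{k+\varsigma}{2k}}\,|\!\uparrow\rangle|\phi,\tfrac12\rangle+\varsigma\sqrt{\tfrac{k-\varsigma}{2k}}\,|\!\downarrow\rangle|\phi,\tfrac32\rangle .
\end{aligned}\tag{A1}
$$

The state with $J_3=-1$ is $\varsigma$ times the last one with all projections reversed.

Reflection in the $xz$ plane reverses the light spin projections. It multiplies the matrix elements of $U$, $U\mathcal P_3$ and $\mathcal P_3U$ by ${\rm sgn}\,\kappa$. It turns those of $U\mathcal P_+$ into $-{\rm sgn}\,\kappa$ times those of $U\mathcal P_-$.

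Only left-handed components enter the current. Let $\psi$ be the upper minus the lower component of Eq. (9), and define $T_{ss'}=\langle\psi'_s|U|\psi_{s'}\rangle$, where $s,s'=\pm$ label the heavy spin. The left-handed boost matrix is $e^{-\chi\sigma_3/2}$, so

$$
\langle\bar c\gamma^\mu(1-\gamma_5)b\rangle=2\sqrt{MM'}\sum_{s,s'}\bar\sigma^\mu_{ss'}\,e^{-s'\chi/2}\,T_{ss'},\qquad\bar\sigma^\mu=(1,-\vec\sigma).
$$

Now use $\vec\sigma\cdot\vec{\mathcal P}=\left(\begin{smallmatrix}\mathcal P_3&\mathcal P_-\\ \mathcal P_+&-\mathcal P_3\end{smallmatrix}\right)$ with Eqs. (10) and (11).

- Acting on $\Phi_B$, it multiplies $T_{ss'}$ by $1+s'\varepsilon_b(X+Z_1)$.
- Acting on $\Phi'$ with $s=s'$, it gives the factor $1+s\,\varepsilon_c(Y+\eta Z_1)$.
- Acting on $\Phi'$ with $s=-s'$, it gives $1+s\,\varepsilon_c[Y-\varsigma(k-\varsigma)Z_2]$.

Hence

$$
\begin{aligned}
T_{++}&=\tfrac12{\rm sgn}\,\kappa\;f_\parallel(1+\delta_\parallel), & T_{+-}&=-\tfrac12\sqrt{1+\varsigma/k}\;f_\perp(1+\delta_\perp),\\
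T_{--}&=-\tfrac12\varsigma\,f_\parallel(1-\delta_\parallel), & T_{-+}&=\tfrac12\eta\sqrt{1+\varsigma/k}\;f_\perp(1-\delta_\perp).
\end{aligned}\tag{A2}
$$

The transverse polarizations of the virtual $W$ boson select $\sqrt2\,T_{\pm\mp}$. The timelike and longitudinal ones replace $\bar\sigma^\mu$ by ${\rm diag}(q_+,q_-)/\sqrt{q^2}$ and ${\rm diag}(q_+,-q_-)/\sqrt{q^2}$, with $q_\pm=Me^{\pm\chi}-M'$. Equation (12) follows from

$$
q_\pm e^{\mp\chi/2}=(M-M')\cosh\tfrac\chi2\pm(M+M')\sinh\tfrac\chi2 .
$$

**Transverse boosts and the Casimir operator.** The Lorentz algebra gives

$$
J_\pm U=U(\omega J_\pm\mp i\sinh\chi\,K_\pm).\tag{A3}
$$

Taking matrix elements,

$$
\langle\phi,\tfrac12|\,iUK_+|0,-\rangle=\frac{\omega-\kappa}{\sinh\chi}f,\qquad
\langle\phi,\tfrac32|\,iUK_+|0,+\rangle=-\frac{\sqrt{k^2-1}}{\sinh\chi}f .\tag{A4}
$$

Next write $C=K_3^2+K_+K_-+J_3-\vec J^{\,2}$. Apply Eq. (A3) twice, using $J_+K_-|0,+\rangle=2K_3|0,+\rangle$ and $iUK_3=dU/d\chi$. The result is

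$$
\langle\phi,\tfrac12|UC|0,+\rangle=-f''-2\coth\chi\,f'+\frac{\kappa(\kappa-\omega)}{\sinh^2\chi}f-\frac14f .\tag{A5}
$$

Only the spin and parity of $|0,\pm\rangle$ were used. We may therefore replace these states by free quark states at rest. Then $f^*$ is the radial wave function of $\phi$ at $|\vec p\,|=m\sinh\chi$, with measure $\sinh^2\chi\,d\chi$. Acting on $f\sinh\chi$,

$$
C=-\frac{d^2}{d\chi^2}+\frac{\kappa(\kappa-\cosh\chi)}{\sinh^2\chi}+\frac34=A^\dagger A+\frac34,\qquad A=\frac d{d\chi}-\frac\kappa{\sinh\chi}.\tag{A6}
$$

This proves $C\ge3/4$.

**Oscillator at leading order.** The operators $a_3$, $a_3^\dagger$ and $H/\Delta$ generate $su(1,1)$, and $K_3=(a_3+a_3^\dagger)/2$. The boosted ground state is therefore the coherent state

$$
U|0,\pm\rangle=\cosh^{-2\nu}(\chi/2)\;e^{ita_3^\dagger}|0,\pm\rangle .\tag{A7}
$$

This gives the form of $f$ in Eq. (17), after absorbing $i^L$ into $\phi$. Equations (21) and (A4) give $Z_1$ and $Z_2$.

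To find $N$, put $b^\dagger=a_1^\dagger+ia_2^\dagger$, so that $[b,b^\dagger]=4(H/\Delta+J_3)$. Then

$$
\|b^{\dagger L}|0,\pm\rangle\|^2=4^LL!\,(\nu\pm\tfrac12)_L .
$$

Regard $b^{\dagger L}$ as the top component of a rank $L$ tensor, and let $n_\pm$ be the squared norms of its couplings to $j=L\pm\frac12$. The two norms above equal $n_+$ and $(n_++2Ln_-)/(2L+1)$. Hence

$$
n_+=4^LL!\,(\nu+\tfrac12)_L,\qquad n_-=4^LL!\,(\nu-1)(\nu+\tfrac12)_{L-1}.
$$

The rank $L$ part of $a_3^{\dagger L}/L!$ is $1/\sqrt{(2L)!}$ times the middle component of the tensor, and the squared Clebsch–Gordan coefficient is $k/(2L+1)$. Thus $N^2=k\,n_\pm/(2L+1)!$, which is Eq. (19).

**Oscillator at first order.** From Eq. (15), $(\vec\sigma\cdot\vec{\mathcal P})^2=\vec{\mathcal P}^2+\Delta^2\,\vec\sigma\cdot\vec J$. The only part that changes the level is $-\Delta^2(\vec a^{\,2}+\vec a^{\,\dagger2})/4$. The upper component in Eq. (9) is then

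$$
\left[1+\tfrac18\varepsilon_Q\Delta\,(\vec a^{\,\dagger2}-\vec a^{\,2})\right]\Phi .\tag{A8}
$$

Here $\vec a^{\,2}$ annihilates both $|0\rangle$ and $|\phi\rangle$, because level $L-2$ contains no spin $j\ge L-\frac12$.

Likewise, $C$ is $(\vec a^{\,2}+\vec a^{\,\dagger2})/4$ plus a level-preserving part. That part equals $C_0=\frac32\nu-\frac34$ on the ground state and is a constant on $\phi$. Substituting Eq. (17) into Eq. (A5) gives

$$
\langle\phi|UC|0\rangle=\langle\phi|CU|0\rangle=(C_0+\gamma-\gamma_0-\gamma t^2)f,
$$

with $\gamma$ as in Eq. (19). By Eq. (A7), $\langle\phi|\vec a^{\,2}U|0\rangle$ is proportional to $t^2f$. Comparing terms,

$$
\tfrac14\langle\phi|\vec a^{\,2}U|0\rangle=-\gamma t^2f,\qquad
\tfrac14\langle\phi|U\vec a^{\,\dagger2}|0\rangle=\left[\gamma(1-t^2)-\gamma_0\right]f .\tag{A9}
$$

Equations (A8) and (A9) give Eq. (18).

**Second order at zero recoil.** For $L=0$, Eqs. (A7) and (A9) give $\|\vec a^{\,\dagger2}|0\rangle\|^2=24\gamma_0$. The squared norm of $\vec\sigma\cdot\vec{\mathcal P}\,\Phi/\Delta$ is $n_P=\frac32(\nu-1)$ for the pseudoscalar and $n_V=\frac12(3\nu+1)$ for the vector. There are three contributions to $h_{A_1}(1)$:

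- Normalization reduces the leading term of each state by $\frac12\varepsilon_Q^2\Delta^2(n_{P,V}+\frac38\gamma_0)$.
- The corrections to the two upper components overlap to give $\frac38\gamma_0\,\varepsilon_c\varepsilon_b\Delta^2$.
- The lower components give $-\frac13n_P\,\varepsilon_c\varepsilon_b\Delta^2$, since $\sum_i\sigma_i\sigma_j\sigma_i=-\sigma_j$.

Their sum is Eq. (22).

## APPENDIX B: BOUND STATES

At fixed total angular momentum only finitely many partial waves occur. In each of them $C$ is the half-line Schrödinger operator of Eq. (A6). We need two properties of a continuous function $y(r)$ that vanishes at infinity.

(a) The product of $y(r)$ with a bounded function of $\chi$ that vanishes at infinity is compact. This is the local compactness of the resolvent of $C$.

(b) Up to a compact operator, $y(r)$ is the same in all partial waves. To see this, impose a Dirichlet condition at $\chi=1$, which changes resolvents by rank one. On $(0,1)$ they are compact, and on $(1,\infty)$ the potentials decay. The resolvents therefore differ by compact operators, and the Stone–Weierstrass theorem extends this to $y$.

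**Confining potentials.** If $V\to\infty$, property (a) shows that $F^{-1/2}E^{-1}F^{-1/2}$ is compact in each partial wave. It is also positive and injective, so its inverse $\sqrt FE\sqrt F$ has a complete set of eigenvectors. The term $\kappa W(r)$ is bounded and preserves this property.

**Finite heavy quark mass.** Let $W=0$, and let $F$ be continuous with a finite limit $F_\infty>0$. Put $\mu=mF_\infty$ and $y=F_\infty/F-1$, and take $m_Q>\mu$. Define

$$
H_\infty=F_\infty(E-\vec\alpha\cdot\vec p\,)+\beta m_Q .
$$

Its eigenvalues are $F_\infty E\pm(F_\infty^2\vec p^{\,2}+m_Q^2)^{1/2}$, so it has no spectrum in the interval $(0,m_Q+\mu)$.

The operator $H_Q$ is self-adjoint, because $\sqrt F$ is bounded with bounded inverse. For $z$ in the same interval,

$$
H_Q-z=\sqrt{F/F_\infty}\;B\,(H_\infty-z)\sqrt{F/F_\infty},\qquad B=1+(\beta m_Q-z)\,y\,(H_\infty-z)^{-1}.
$$

At large momentum $(H_\infty-z)^{-1}$ tends to $-\Pi/z$, where $\Pi=\frac12(1+\vec\alpha\cdot\hat p)$ is a constant matrix on the partial waves. By (a), up to a compact operator,

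$$
B=1+y\,\Pi-\frac{m_Q}z\,\beta\,y\,\Pi .
$$

By (b), $y$ commutes with $\Pi$ up to a compact operator. Since $\beta\Pi=(1-\Pi)\beta$, $B$ is then block triangular, with invertible diagonal blocks $1+y$ and $1$. So $H_Q-z$ is Fredholm, and the spectrum of $H_Q$ in $(0,m_Q+\mu)$ consists of isolated eigenvalues of finite multiplicity at each $J$.

It remains to show that such eigenvalues exist. Let $H\Phi=\bar\Lambda'\Phi$ with $\bar\Lambda'<\mu$ and $\|\Phi\|=1$. Given $\delta>0$, choose $\zeta$ in the domain of $H$, with the same $J$, such that $\|\zeta-\vec\sigma\cdot\vec{\mathcal P}\,\Phi\|<\delta$. The spinor $\Psi=(\Phi,-\zeta/2m_Q)$ satisfies

$$
\|(H_Q-m_Q-\bar\Lambda')\Psi\|\le\delta+O(1/m_Q).
$$

For large $m_Q$, $H_Q$ therefore has spectrum within $2\delta$ of $m_Q+\bar\Lambda'$. For small $\delta$ this lies in the interval above, so it is an eigenvalue. Equations (7) and (8) hold for these states with no expansion.
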